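\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{properties}[theo]{Properties}
\newtheorem{lemma}[theo]{Lemma}

\title{Global convergence to traveling fronts in non-monotone bistable systems
determines when mobile predators reverse pest invasions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Front-like solutions of a scalar bistable equation converge to a traveling
wave. This theorem of Fife and McLeod rests on the comparison principle, which
predator-prey systems do not satisfy. For these systems, existence and local
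stability of fronts leave open what an invasion actually does, since advancing
and retreating fronts may coexist.

We prove the convergence theorem for a general class of bistable predator-prey
and activator-inhibitor systems in which the second species is slow and
disperses far. The class includes the FitzHugh--Nagumo system. The coupling
need not be weak, the initial datum need not be monotone or close to a wave,
and the waves may be multiple or degenerate. We also identify the wave that is
selected when the predator starts at equilibrium. The key is a comparison
principle that appears in the frame of the interface.

For the generalist predator model of Madec, Casas, Barles and Suppo, this gives
the outcome of the invasion in the bistable zone. Under a slightly stronger
bistability condition the predator need not be slow. The invasion is reversed
when an explicit area condition holds and the spreading speed of the predator
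exceeds a critical value. If either condition fails strictly, the pest invades.}

\section{Introduction}

\subsection{Predicting the outcome of spatial biological control}

Can a natural enemy turn back an invading pest? Owen and Lewis (2001) studied
this question for specialist predators that disperse much faster than their
prey, and found that reversal requires a strong Allee effect. Fagan et al.\
(2002) and Magal et al.\ (2008) observed that a generalist can reverse the
spread of a logistic prey. Madec et al.\ (2017) proved this by comparison with
two scalar equations. They obtained extinction when the handling time $h$ is
below a value $h^-$, and invasion when it is above a value $h^+$. In the
\emph{transition zone} $h^-<h<h^+$, their simulations show waves whose direction
depends on the growth rate $r$ and the diffusion rate $d$ of the predator. As
they stress, the available methods give neither the direction of such waves nor
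the behavior of general solutions.

For one bistable equation, both questions were settled by Fife and McLeod
(1977). For bistable predator-prey and activator-inhibitor systems, most of the
theory concerns thin fronts and is local. Gardner (1984) constructed
predator-prey fronts, and Gardner and Jones (1991) proved their local stability.
Ikeda et al.\ (1989) and Nishiura et al.\ (1990) showed that several fronts can
coexist and determined which are locally stable. Ei et al.\ (2008) described the
dynamics near their bifurcation point. Chen and Choi (2018) constructed
FitzHugh--Nagumo fronts moving in both directions by minimization.

Convergence of general solutions to a free boundary problem is known on bounded
time intervals (Chen 1992; Alfaro et al.\ 2008). The one-dimensional limit
problem was studied by Hilhorst et al.\ (1991), and Chen et al.\ (2021) described
the global dynamics of a version without inhibitor diffusion. Convergence to a
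wave cannot be taken for granted. A single layer can oscillate on a bounded
interval (Nishiura and Mimura 1989), and a single front on the line can move
chaotically when it is coupled to several fields (Chirilus-Bruckner et al.\ 2024).

We prove that, with one predator on the line, front-like solutions do converge
to a traveling front. The result concerns the reaction-diffusion system itself,
with small but fixed parameters, as $t\to+\infty$. We know of no earlier global
convergence theorem in this regime. The mechanism is the following. A front that
has moved fast has left its predators behind, and therefore keeps moving fast.
The negative feedback between the two densities thus becomes a \emph{positive}
feedback of the speed on itself.

Section \ref{main} states the convergence theorem and the control criterion.
Section \ref{zone} describes the transition zone, and section \ref{disc}
discusses the results. All proofs are in section \ref{proofs}.

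\section{Model and main results}\label{main}

\subsection{Mathematical model}

The model of Madec et al.\ for the prey density $u$ and the predator density $v$ is
\begin{equation}\label{pp}
\left\{\begin{array}{l}
u_t=u_{xx}+\Theta(u)\,(f(u)-v),\\
v_t=d\,v_{xx}+r\,v\,(1-v+\alpha\Theta(u)),
\end{array}\right.\qquad x\in\R,\ t>0,
\end{equation}
where $\Theta(u)=\frac{Eu}{1+Ehu}$ and $f(u)=\frac1E(1-u)(1+Ehu)$. Here $E>1$ is
the encounter rate and $\alpha>0$ the conversion rate. The initial condition is
\begin{equation}\label{ic}
u(0,\cdot)=u_0\in C(\R;[0,1]),\quad u_0(-\infty)=1,\quad u_0(+\infty)=0,
\qquad v(0,\cdot)=1.
\end{equation}
The parabola $f$ has its vertex at $\mu=\frac{Eh-1}{2Eh}$. We have
$1\le v\le\overline v:=1+\alpha\Theta(1)$. The values $h^-$ and $h^+$ are those at
which the prey front stands still when $v$ is frozen at $1$ and at $\overline v$.
We use two more thresholds $h^{**}<h^\flat$, both below $h^+$:
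\[
h>h^{**}\iff \mu>0\text{ and }f(\mu)>1+\alpha\Theta(\mu),\qquad
h>h^\flat\iff \mu>0\text{ and }f(\mu)>\overline v.
\]
The set $h>h^{**}$ is the bistable zone of Madec et al. Its stable states are
$(0,1)$ and $(u^*,v^*)$, with $u^*>\mu$. For $E=2$ and $\alpha=4$ one finds
$h^{**}\approx5.41$ and $h^\flat\approx5.58$.

We work with the more general system
\begin{equation}\label{gen}
u_t=u_{xx}+F(u,w),\qquad w_t=d\,(w_{xx}+m\,w_x^2)+r\,G(u,w),
\end{equation}
where $m\in\R$. The functions $F$ and $G$ are real analytic near a compact
rectangle $J\times I$ and satisfy the following hypotheses.
\begin{itemize}
\item[(H1)] For $w\in I$, $F(\cdot,w)$ has exactly three zeros
$u_-(w)<\widehat u(w)<u_+(w)$ in $J$. They are simple and interior to $J$,
$F_u<0$ at $u_\pm(w)$, and $\max_Iu_-<\min_Iu_+$.
\item[(H2)] $F_w<0$ for $u_-(w)<u<u_+(w)$, and $G_u>0$.
\item[(H3)] The functions $g_\pm(w)=G(u_\pm(w),w)$ satisfy
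$g_\pm'\le-\beta<0$ and vanish at interior points $w_\pm$ of $I$.
\end{itemize}
It follows that $g_-<g_+$ and $w_-<w_+$.

For $h>h^{**}$, system \eqref{pp} has this form with $w=\ln v$ and $m=1$. Indeed,
take $J=[-\eta,1]$ with $\eta>0$ small, and let $I$ be a large enough compact
subinterval of $(-\ln E,\ln f(\mu))$. Then $u_-=0$, $u_+$ is decreasing,
$g_\pm=1-e^w+\alpha\Theta(u_\pm)$, $w_-=0$ and $w_+=\ln v^*$. The FitzHugh--Nagumo
system ($m=0$, $F=u-u^3-w$, $G=u-a_0-a_1w$, $a_1>0$) satisfies the hypotheses
whenever it has an equilibrium on each of the two decreasing branches of the cubic.

The parameters $r$ and $d$ enter through
\[
\eps=\sqrt{r/d}\qquad\text{and}\qquad b=1/\sqrt{rd}.
\]
The predator density varies over distances $1/\eps$. In \eqref{pp}, $2/b$ is the
Fisher speed of the predator on its alternative hosts.

\subsection{Main results}

\begin{de}
A pair $(u_0,\omega_0)$ is a \emph{front-like datum} if $u_0\in C(\R;J)$,
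$\omega_0$ is Lipschitz with values in a compact interval $I_0$ interior to $I$, and
\[
\liminf_{x\to-\infty}u_0(x)>\max_{I_0}\widehat u,\qquad
\limsup_{x\to+\infty}u_0(x)<\min_{I_0}\widehat u .
\]
The corresponding solution of \eqref{gen} starts from $(u_0(x),\omega_0(\eps x))$.

A \emph{traveling front} is a solution $(U,W)(x-ct)$ with
$(U,W)(\mp\infty)=(u_\pm(w_\pm),w_\pm)$. A solution \emph{converges} to this front
if there is a function $X$ such that, as $t\to+\infty$,
\[
\dot X(t)\to c\qquad\text{and}\qquad(u,w)(t,X(t)+\cdot)\to(U,W)\text{ uniformly on }\R .
\]
\end{de}

\subsubsection{Analysis of the reduced problem}

The speeds are determined by two scalar problems. First, let $C(w)$ be the speed
of the unique front of $u_t=u_{xx}+F(u,w)$ that joins $u_+(w)$ at $-\infty$ to
$u_-(w)$ at $+\infty$, with $w$ frozen. Second, set $g(y,\cdot)=g_+$ for $y<0$ and
$g(y,\cdot)=g_-$ for $y>0$. The predator profile around a sharp interface of
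speed $s$ solves
\begin{equation}\label{Om}
\Omega''+m\,\Omega'^2+s\,\Omega'+g(y,\Omega)=0,\qquad y\in\R .
\end{equation}

\begin{properties}\label{propPsi}
For each $s\in\R$, equation \eqref{Om} has a unique solution $\Omega_s$ with
values in $I$. It decreases from $w_+$ to $w_-$. The function
\[
\Psi(s):=C(\Omega_s(0))
\]
is real analytic and increasing, with $\Psi(-\infty)=C(w_+)$ and
$\Psi(+\infty)=C(w_-)$. In particular, for each $b\ge0$, the roots of
\begin{equation}\label{speed}
c=\Psi(bc)
\end{equation}
form a finite nonempty set.
\end{properties}

Equation \eqref{speed} is, in our notation, the matching condition used by Ikeda
et al.\ (1989) to construct fronts. It may have roots of both signs.

\subsubsection{Analysis of the full system}

\begin{theo}\label{thconv}
Assume {\rm(H1)--(H3)}. Fix $b_0>0$ and a front-like datum. There is $r_0>0$ such
that, whenever $r\le r_0$ and $b\le b_0$, the solution of \eqref{gen} is global
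and converges to a traveling front.

Moreover, consider parameters $(r_n,b_n)\to(0,b)$ for which the speeds of these
fronts tend to a limit $\gamma$.
\begin{itemize}
\item[(i)] {\bf Speed.} We have $\gamma=\Psi(b\gamma)$.
\item[(ii)] {\bf Selection.} If $\omega_0\equiv w_-$, then $\gamma>c'$ for every
$c'$ with $\Psi(bc')>c'$. If $\omega_0\equiv w_+$, then $\gamma<c'$ for every $c'$
with $\Psi(bc')<c'$. These data therefore select the largest and the smallest
root of \eqref{speed} respectively, whenever that root is simple.
\item[(iii)] {\bf Rate and uniqueness.} Suppose $b\Psi'(b\gamma)<1$. For large $n$,
the convergence is exponential and $X(t)-ct$ has a limit. Two data with the
same $\gamma$ then lead, for large $n$, to the same front up to translation.
\end{itemize}
\end{theo}

For the pest model we also allow predators that are not slow. Define
\[
\Lambda=\sup_{s>0}\frac{\Psi(s)}{s}\in[0,+\infty].
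\]
Like $\Psi$, this number depends only on $E$, $h$ and $\alpha$.

\begin{theo}\label{thcontrol}
Let $h>h^{**}$, let $\delta,R>0$ and let $u_0$ be as in \eqref{ic}. There are
$r_0,d_0>0$ with the following property. Suppose that $\sqrt{rd}\ge\delta$ and that
\[
\text{either}\quad r\le r_0,\qquad\text{or}\quad h>h^\flat,\ \ r\le R,\ \ d\ge d_0 .
\]
Then the solution of \eqref{pp}--\eqref{ic} converges to a traveling front joining
$(u^*,v^*)$ to $(0,1)$. The sign of its speed $c$ is as follows.
\begin{itemize}
\item If $\Psi(0)>0$, then $c>0$.
\item If $\Psi(0)<0$, then $\Lambda$ is finite, and
\[
c>0\ \text{ if }\sqrt{rd}\le\Lambda-\delta,\qquad
c<0\ \text{ if }\sqrt{rd}\ge\Lambda+\delta .
\]
\end{itemize}
If $h>h^\flat$ and $d\to+\infty$ with $r$ fixed, then $c\to\Psi(0)$.
\end{theo}

When $c>0$ the pest invades: $u(t,x)\to u^*$ for every $x$. When $c<0$ it goes
extinct in the sense of Madec et al.: $u(t,x)\to0$ for every $x$.

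\section{Study of the transition zone}\label{zone}

\subsection{Influence of $h$}

Let $\overline u(v)=\mu+\sqrt{(f(\mu)-v)/h}$ be the larger root of $f(u)=v$.

\begin{properties}\label{proph}
\begin{itemize}
\item[(i)] Let $h>h^{**}$, and let $v_I\in(1,v^*)$ be the unique solution of
\begin{equation}\label{area}
\alpha\int_{v_I}^{v^*}\overline u(v)\,(1-\overline u(v))\,dv=\frac{(v^*-1)^2(2v^*+1)}6 .
\end{equation}
Then $\Psi(0)$ has the sign of $\int_0^{\overline u(v_I)}\Theta(u)(f(u)-v_I)\,du$.
Moreover, $\Lambda>0$ if and only if $h>h^-$.
\item[(ii)] Let $h^\circ=2+2\sqrt{1+\alpha}-2/E$. Then $h^\circ>h^{**}$, and for each
$b\ge0$ there is $h_{crit}(b)\ge h^\circ$ such that $\max_{c\ge0}(\Psi(bc)-c)$ is
negative for $h^\circ\le h<h_{crit}$ and positive for $h>h_{crit}$. The function
$h_{crit}$ is nonincreasing and tends to $\max(h^\circ,h^-)$ as $b\to+\infty$.
\end{itemize}
\end{properties}

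The rule \eqref{area} comes from matching two first integrals, as in the analysis
of standing fronts by Owen and Lewis (2001). By Theorem \ref{thconv}, $h_{crit}$
separates extinction from invasion in the range $h\ge h^\circ$ as $r\to0$ with
$b$ fixed.

\subsection{Influence of $r$ and $d$}

In the limit, $r$ and $d$ act only through their product. This product decides
the outcome when $\Psi(0)<0<\Lambda$. That case does occur. As $\alpha\to0$,
$h^{**}$ tends to the threshold $h_1<h^-$ of Madec et al., so $h^{**}<h^-$ for small
$\alpha$. At $h=h^-$ we then have $\Psi(0)<\Psi(+\infty)=0$. By continuity,
$\Psi(0)<0<\Lambda$ for $h$ slightly above $h^-$.

In this case the invasion is reversed when the Fisher speed of the predator
exceeds $2\Lambda$. The reversal is abrupt. Since $0$ is never a root of
\eqref{speed}, the selected speed jumps from a positive to a negative value.

\subsection{Influence of the initial predator density}

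Suppose that $\Psi(0)<0$, that $\sqrt{rd}<\Lambda$ is fixed and that $r$ is small.
The pest invades if $v(0,\cdot)=1$. If instead $v(0,\cdot)=v^*$, Theorem
\ref{thconv}(ii) with $c'=0$ shows that it retreats forever. The predator density
in the cleared region nevertheless returns to $1$.

\section{Conclusion and discussion}\label{disc}

\subsection{Biological interpretation}

Control by a mobile generalist needs two things. The predators that gather at a
standing front must be numerous enough to push it back, which is the condition
$\Psi(0)<0$. The pest must also be unable to outrun them, which is the condition
$\sqrt{rd}>\Lambda$. If only the second condition fails, a single release of
predators over the habitat is enough.

Among mobile predators, greater mobility therefore helps control. This agrees
with the barrier effect that Madec et al.\ saw for small $r$. The opposite trend,
which dominates their simulations, must come from parameters not covered here.

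\subsection{What remains open}

The constants $r_0$ and $d_0$ are not explicit and depend on the datum. We do not
treat moderate values of $d/r$, or the range $h\le h^{**}$ where pulses and Turing
patterns were observed. Specialist predators do not satisfy (H3).

\section{Proofs}\label{proofs}

Throughout, $K$ denotes constants independent of $n$, and $\|\cdot\|$ is the
supremum norm on $\R$. Equations involving $g(y,\cdot)$ are understood in the
strong $L^p_{loc}$ sense.

\subsection{Scalar fronts and proof of Properties \ref{propPsi}}

Fix $\theta\in(\max u_-,\min u_+)$ and a smooth, compactly supported $\rho\ge0$ with
$\int\rho=1$. Let $Q_w$ be the decreasing solution of
\[
Q''+C(w)Q'+F(Q,w)=0,\qquad Q(\mp\infty)=u_\pm(w),\qquad\textstyle\int Q\rho=\theta,
\]
and set $L_w=\partial_z^2+C(w)\partial_z+F_u(Q_w,w)$. We use the following classical
facts about $u_t=u_{xx}+F(u,w)$ with $w$ frozen (Fife and McLeod 1977; Henry 1981,
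section 5.4).
\begin{itemize}
\item[(S1)] If $u_0$ takes values in $J$ and
$\liminf_{-\infty}u_0>\widehat u(w)>\limsup_{+\infty}u_0$, then
$\|u(t)-Q_w(\cdot-C(w)t-x_0)\|\to0$ for some $x_0$.
\item[(S2)] There are $\eta_0,\nu_0>0$, uniform in $w\in I$, with the following
properties. On bounded uniformly continuous functions, $0$ is a simple eigenvalue
of $L_w$ with eigenfunction $Q_w'$, and $e^{tL_w}=O(e^{-\nu_0t})$ on the
complementary spectral subspace. A solution that starts within $\eta_0$ of $Q_w$ is
within $Ke^{-\nu_0t}$ of a translate of $Q_w$ at time $t$.
\end{itemize}
Letting the initial time tend to $-\infty$, and reducing $\eta_0$ if needed, gives
two statements about solutions defined for all $t\le0$.
\begin{itemize}
\item[(L1)] A solution that stays within $\eta_0$ of the translates of $Q_w$ is a
traveling wave with profile $Q_w$. One that stays within $\eta_0$ of $u_\pm(w)$
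equals that constant.
\item[(L2)] If $\phi_t=L_w\phi+\sigma(t)Q_w'$, $\int\phi\rho=0$ and
$\|\phi(t)\|=O(e^{\nu|t|})$ with $\nu<\nu_0$, then $\phi=0$ and $\sigma=0$.
\end{itemize}
For (L2), note that (S2) makes $\phi(t)$ a multiple of $Q_w'$, and $\int Q_w'\rho\ne0$.

By the implicit function theorem, $Q_w$ and $C(w)$ are analytic in $w$, and
\begin{equation}\label{dQ}
L_w\partial_wQ_w+F_w(Q_w,w)+C'(w)Q_w'=0,\qquad\textstyle\int\rho\,\partial_wQ_w=0,
\qquad\partial_wQ_w(\mp\infty)=u_\pm'(w).
\end{equation}
Multiplying by $e^{C(w)z}Q_w'$, integrating and using (H2) gives $C'<0$.

\begin{lemma}\label{comp}
Let $B$ be bounded and $Y$ continuous. Let $\omega_1$ be a subsolution and
$\omega_2$ a supersolution of
$\omega_\tau=\omega_{yy}+m\omega_y^2+B(\tau)\omega_y+g(y-Y(\tau),\omega)$, both with
values in $I$ and bounded gradient. Then, for $\tau\ge\tau_0$,
\[
\|(\omega_1-\omega_2)_+(\tau)\|\le e^{-\beta(\tau-\tau_0)}\|(\omega_1-\omega_2)_+(\tau_0)\|.
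\]
In particular $\omega_1\le\omega_2$ if both are defined for all negative times. The
same holds with $g$ replaced by $g_+$ or by $g_-$.
\end{lemma}

\begin{proof}
The difference satisfies a linear parabolic inequality with bounded coefficients.
Its zeroth order coefficient is at most $-\beta$ by (H3).
\end{proof}

\paragraph{Proof of Properties \ref{propPsi}.}
The constants $w_-$ and $w_+$ are a subsolution and a supersolution of \eqref{Om},
so a solution exists. Bounded solutions have a bounded derivative, as one sees from
the equation for $e^{m\Omega}$ (for $\Omega$ if $m=0$). Lemma \ref{comp} then gives
uniqueness. Set
\[
\cL=\partial_y^2+(2m\Omega_s'+s)\partial_y+g_w(y,\Omega_s),\qquad P=-\Omega_s',\qquad
j=(g_+-g_-)(\Omega_s(0))>0 .
\]
By the maximum principle, $\cL:W^{2,\infty}\to L^\infty$ is invertible. Hence
$\Omega_s$ is analytic in $s$. Differentiating \eqref{Om} in $y$ and in $s$ gives
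\begin{equation}\label{P}
-\cL P=j\,\delta_0,\qquad\partial_s\Omega_s=-(-\cL)^{-1}P .
\end{equation}
Thus $P>0$, $\partial_s\Omega_s<0$ and $\Psi'>0$. The limits $\Omega_s(\mp\infty)$ are
zeros of $g_\pm$, so they equal $w_\pm$.

For any $\eta>0$, the function $\min(w_+,w_-+\eta e^{-y})$ is a supersolution of
\eqref{Om} when $s$ is large. Hence $\Omega_s(0)\to w_-$ as $s\to+\infty$. The other
limit is symmetric. Finally, $c\mapsto\Psi(bc)$ is bounded and analytic, so it has
at least one fixed point and only finitely many. \qed

\subsection{Proof of Theorem \ref{thconv}: a single interface forms and persists}\label{secint}

It suffices to show that every sequence $(r_n,b_n)\to(0,b)$ has a subsequence along
which the conclusions hold for large $n$. We fix such a sequence and extract
subsequences without renaming them. Note that $\eps_n=b_nr_n\to0$.

We modify $F$ and $G$ away from $J\times I$ so that solutions are global. As long as
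$w_n$ takes values in $I$, (H1) keeps $u_n$ in $J$. In the variables $(r_nt,\eps_nx)$,
the function $e^{mw_n}$ (or $w_n$ if $m=0$) is then a bounded solution of the heat
equation with bounded source and Lipschitz datum. Hence
\begin{equation}\label{slow}
|w_n(t,x)-w_n(t',x')|\le K\big(\eps_n|x-x'|+|r_n(t-t')|^{1/2}\big).
\end{equation}
So, around any sequence of points $(t_n,x_n)$, a subsequence of $w_n$ tends locally
to a constant $\overline w$, and $u_n$ tends to a solution of the scalar equation
with $w=\overline w$.

\begin{lemma}\label{interface}
For large $n$, $w_n$ takes values in $I$ at all times. There are $t_1>0$ and smooth
functions $X_n$ on $[t_1,\infty)$, with $X_n(t_1)$ and $\dot X_n$ uniformly bounded,
such that $(U_n,W_n)(t,z):=(u_n,w_n)(t,X_n(t)+z)$ satisfies
\begin{equation}\label{X}
\int U_n\rho=\theta,\qquad\int U_n\rho'\ge\frac1K,\qquad
\dot X_n=\frac{\int\big(U_n\rho''+F(U_n,W_n)\rho\big)}{\int U_n\rho'} .
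\end{equation}
Moreover, for every sequence $t_n\to\infty$,
\begin{equation}\label{inner}
\sup_z\big|U_n(t_n,z)-Q_{W_n(t_n,z)}(z)\big|+\big|\dot X_n(t_n)-C(W_n(t_n,0))\big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_n(t)=\inf_\xi\sup_x|u_n(t,x)-Q_{w_n(t,x)}(x-\xi)|$. We fix $\eta\in(0,\eta_0/3)$,
small enough for Steps 2 and 3.

{\bf Step 1. Formation.} Let $\widetilde u$ solve the scalar equation with
$w=\omega_0(0)$ and datum $u_0$. By (S1) there is $t_1$ such that $\widetilde u(t)$ is
within $\eta/2$ of a translate of $Q_{\omega_0(0)}$ for all $t\ge t_1$. Now consider
$\dot u=F(u,w)$ with $w\in I_0$. Increase $t_1$ so that all solutions starting in $J$
at or above $\liminf_{-\infty}u_0$ are within $\eta/2$ of $u_+(w)$ for $t\ge t_1$. Do
the same for $\limsup_{+\infty}u_0$ and $u_-(w)$.

For each fixed $T$ we then have $D_n\le\eta$ on $[t_1,T]$ for large $n$. To see this,
test the inequality along points $(t_n,x_n)$. If $x_n$ is bounded, $u_n$ tends to
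$\widetilde u$. If $x_n\to\mp\infty$, the limit of $u_n(\cdot,x_n+\cdot)$ lies between
two of the above solutions of the ordinary differential equation.

{\bf Step 2. Position.} Suppose $D_n(t)\le2\eta$, and choose $\xi$ for which the
supremum is at most $3\eta$. Consider $\Phi(a)=\int u_n(t,\xi+a+z)\rho(z)\,dz-\theta$.
By the choice of $\theta$, there is $\ell$, independent of small $\eta$, such that
$\Phi>0$ for $a\le-\ell$ and $\Phi<0$ for $a\ge\ell$. For $|a|\le\ell$,
\[
\Phi'(a)=-\int u_n(t,\xi+a+z)\rho'(z)\,dz
=\int Q_{w_n(t,\xi)}'(a+z)\rho(z)\,dz+O(\eta+\eps_n)\le-\frac1K .
\]
So $\Phi$ has a unique zero $a$, and we set $X_n(t)=\xi+a$. The implicit function
theorem gives the smoothness of $X_n$, formula \eqref{X}, and the bound on $\dot X_n$.

{\bf Step 3. Persistence.} Let $T_n$ be the supremum of the times $T$ such that
$w_n\in I$ on $[0,T]$ and $D_n\le2\eta$ on $[t_1,T]$. By Step 1, $T_n\to\infty$.

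Choose a compact interval $I_1$ interior to $I$ that contains $I_0$ and $w_\pm$ in its
interior. By \eqref{slow}, $w_n\in I_1$ up to time $t_1$. On $[t_1,T_n]$ we have
$u_-(w_n)-2\eta\le u_n\le u_+(w_n)+2\eta$. Since $G_u>0$, this gives
\[
g_-(w_n)-K\eta\le G(u_n,w_n)\le g_+(w_n)+K\eta .
\]
For small $\eta$, the maximum principle therefore keeps $w_n$ in $I_1$ up to $T_n$.

Let $t_n\le T_n$ with $t_n\to\infty$, and let $z_n\in\R$. The functions
$u_n(t_n+t,X_n(t_n)+z_n+x)$ tend to a solution of a frozen equation, defined for all
$t\le0$. Recall that $\dot X_n$ is bounded. If $z_n$ is bounded, the limit stays
within $3\eta$ of the translates of $Q_{\overline w}$. If $z_n\to\mp\infty$, it stays
within $3\eta$ of $u_\pm(\overline w)$. In both cases (L1) and \eqref{X} identify the
limit, and \eqref{inner} follows. In particular $D_n(t_n)\to0$. A finite $T_n$ would
satisfy $D_n(T_n)=2\eta$, so $T_n=\infty$ for large $n$.
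\end{proof}

We now use the slow variables $\tau=r_nt$ and $y=\eps_nz$. Set
$\omega_n(\tau,y)=W_n(t,z)$ and $c_n(\tau)=C(\omega_n(\tau,0))$. Then
\[
\partial_\tau\omega_n=\partial_y^2\omega_n+m(\partial_y\omega_n)^2
+b_n\dot X_n\,\partial_y\omega_n+G(U_n,\omega_n).
\]
By \eqref{slow}, \eqref{inner} and interior $L^p$ estimates, every sequence of time
translates of the $\omega_n$ has a subsequence that converges locally uniformly,
together with the $y$-derivative, to a solution of
\begin{equation}\label{lim}
\omega_\tau=\omega_{yy}+m\omega_y^2+b\,c(\tau)\,\omega_y+g(y,\omega),\qquad
c(\tau)=C(\omega(\tau,0)).
\end{equation}
These limits have a common gradient bound and a common modulus of continuity.
Without translation in time, the limit has initial value $\omega_0$.

\subsection{Proof of Theorem \ref{thconv}: the speed settles}\label{secspeed}

The first lemma expresses the positive feedback of the speed on itself.

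\begin{lemma}\label{trap}
Suppose $\Psi(bc')>c'$. There is $T>0$ such that, for large $n$, if $c_n>c'$ on some
interval $[\tau_0,\tau_0+T]$ with $\tau_0\ge1$, then $c_n>c'$ on $[\tau_0,\infty)$. The
same holds if the inequalities on $\Psi(bc')$ and on $c_n$ are all reversed.
\end{lemma}

\begin{proof}
Choose $T$ such that $|I|e^{-\beta T}\max|C'|<\Psi(bc')-c'$. If the claim fails for
infinitely many $n$, translate to $0$ the first time after $\tau_0$ at which $c_n=c'$.
In the limit we get a solution of \eqref{lim} with $c\ge c'$ on $[-T,0]$ and $c(0)=c'$.
Since $\Omega_{bc'}$ is decreasing and $c\ge c'$, it is a supersolution of the equation
with drift $b\,c(\tau)$. Lemma \ref{comp} gives
$\omega(0,0)\le\Omega_{bc'}(0)+|I|e^{-\beta T}$. Hence $c(0)>c'$, a contradiction.
The other case is symmetric.
\end{proof}

\begin{lemma}\label{settle}
Along a subsequence, there are a root $\gamma$ of \eqref{speed} and times $S_n\ge1$
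such that, whenever $\tau_n-S_n\to\infty$,
\begin{equation}\label{outer}
\|\omega_n(\tau_n)-\Omega_{b\gamma}\|+\|\partial_y\omega_n(\tau_n)-\Omega_{b\gamma}'\|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\underline c_n$ and $\overline c_n$ be the lower and upper limits of $c_n(\tau)$
as $\tau\to\infty$. We may assume that they tend to $\underline c$ and $\overline c$.
Choose $S_n\ge1$ such that $\underline c_n-\frac1n\le c_n\le\overline c_n+\frac1n$ on
$[S_n,\infty)$.

Let $\cA$ be the set of all subsequential limits of $\omega_n(\tau_n+\cdot,\cdot)$ with
$\tau_n-S_n\to\infty$. It consists of solutions of \eqref{lim} on $\R^2$. It is
invariant under time translations and compact for local uniform convergence. On
$\cA$, the minimum of $c(0)$ is $\underline c$ and the maximum is $\overline c$. If
$b=0$, Lemma \ref{comp} gives $\cA=\{\Omega_0\}$ and we go to Step 3. So let $b>0$.

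{\bf Step 1.} We show that some element of $\cA$ has $c\equiv\overline c$ on
$(-\infty,0]$. Fix $T>0$ and choose $\omega\in\cA$ that maximizes $\int_0^Tc$. Let
$\Delta_T$ be the maximum. Set
\[
Y(\tau)=b\int_0^\tau c,\qquad\widehat Y(\tau)=Y(\tau+T)-b\Delta_T .
\]
By maximality and invariance, $\widehat Y\le Y$ on $\R$, with equality at $\tau=0$.
The derivatives at $0$ then agree, that is, $c(T)=c(0)$. Since $C$ is injective,
$\omega(T,0)=\omega(0,0)$.

The functions $\widetilde\omega=\omega(\tau,y-Y(\tau))$ and
$\widehat\omega=\omega(\tau+T,y-\widehat Y(\tau))$ solve the equation of Lemma
\ref{comp} with $B=0$ and with interfaces $Y$ and $\widehat Y$ respectively. As
$g(y-\widehat Y,\cdot)\le g(y-Y,\cdot)$, that lemma gives
$\widehat\omega\le\widetilde\omega$. The two functions agree at $(0,0)$. By the strong
maximum principle they agree for all $\tau\le0$. Since $g_-<g_+$, this forces
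$\widehat Y=Y$ for $\tau\le0$.

Thus $c$ is $T$-periodic on $(-\infty,T]$, with mean $\Delta_T/T$. Now let $T\to0$. By
equicontinuity, $\Delta_T/T\to\overline c$ and the oscillation of $c$ on $(-\infty,0]$
tends to $0$. Compactness of $\cA$ gives the required element. In the same way, some
element has $c\equiv\underline c$ on $(-\infty,0]$.

{\bf Step 2.} Suppose $\underline c<\overline c$, and choose
$c'\in(\underline c,\overline c)$ that is not a root of \eqref{speed}. Assume first
that $\Psi(bc')>c'$. By Step 1, the hypothesis of Lemma \ref{trap} holds for
infinitely many $n$. For these $n$ we get $\underline c_n\ge c'$, which contradicts
$\underline c<c'$. The case $\Psi(bc')<c'$ is symmetric.

{\bf Step 3.} Every element of $\cA$ therefore has the same constant speed
$\gamma$. By Lemma \ref{comp} it equals $\Omega_{b\gamma}$, and so
$\gamma=\Psi(b\gamma)$. This proves \eqref{outer} locally in $y$. Around points
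$y_n\to\mp\infty$, the limits solve the equation with $g_\pm$ in place of $g$ on
$\R^2$. They equal $w_\pm$ by Lemma \ref{comp}. Hence the convergence is uniform.
\end{proof}

\paragraph{Proof of (i) and (ii).}
By \eqref{inner} and \eqref{outer}, $\limsup_{t\to\infty}|\dot X_n(t)-\gamma|\to0$ as
$n\to\infty$. This gives (i), once convergence is proved below.

Let $\omega_0\equiv w_-$ and $\Psi(bc')>c'$. Consider the limit of $\omega_n$ without
translation. Initially $\omega\le\Omega_{bc'}$ and $c>c'$. As long as $c\ge c'$,
Lemma \ref{comp} gives $\omega\le\Omega_{bc'}$, hence $c\ge\Psi(bc')>c'$. These
inequalities therefore hold at all times. By Lemma \ref{trap}, $c_n>c'$ on
$[1,\infty)$ for large $n$. So $\gamma\ge c'$, and $\gamma\neq c'$ because $c'$ is not
a root. The case $\omega_0\equiv w_+$ is symmetric. \qed

\subsection{Proof of Theorem \ref{thconv}: the profile converges}\label{secprof}

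So far, the solution is only known to end up close to a limit profile. To get
convergence for fixed $n$, we show that the time derivative of $(U_n,W_n)$ is
integrable. Write $\Omega=\Omega_{b\gamma}$, let $\cL$ and $P$ be as in \eqref{P}, and
set $k=-bC'(\Omega(0))\ge0$. The linearization of \eqref{lim} at $\Omega$ is
\begin{equation}\label{linlim}
\psi_\tau=\cL\psi+k\,P\,\psi(\tau,0).
\end{equation}
The next lemma says that it has at most one mode that does not decay, and that this
mode does not oscillate. It is the counterpart of the spectral analysis of Nishiura
et al.\ (1990).

\begin{lemma}\label{liou}
There are $\nu\in(0,\beta)$ and $\lambda\ge0$ such that every solution of
\eqref{linlim} on $\tau\le0$ with $\|\psi(\tau)\|\le e^{-\nu\tau}$ satisfies
$\psi(\tau,0)=Ae^{\lambda\tau}$ for some $A\in[-1,1]$. If $A=0$, then $\psi=0$. If
$b\Psi'(b\gamma)<1$, then $A=0$.
\end{lemma}

\begin{proof}
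Let $a(\tau)=\psi(\tau,0)$. For any $\nu<\beta$, Duhamel's formula gives
\[
\psi(\tau)=k\int_0^\infty a(\tau-s)\,e^{s\cL}P\,ds .
\]
Hence $\psi=0$ if $a=0$ or $k=0$. Suppose $k>0$.

The operator $-\cL$ is self-adjoint and bounded below by $\beta$ in $L^2$ with weight
$\exp\int_0^y(2m\Omega'+b\gamma)$. Let $\mathfrak a$ be its bilinear form. The element
$\widetilde P$ of the form domain defined by $\mathfrak a(\widetilde P,\zeta)=j\zeta(0)$
for all $\zeta$ solves the first equation in \eqref{P}. Testing with its truncations
gives $0\le\widetilde P\le\widetilde P(0)$. Hence $\widetilde P=P$, by uniqueness of
bounded solutions. The spectral theorem now yields a finite positive measure $\pi$
on $[\beta,\infty)$ such that
\[
k\,(e^{s\cL}P)(0)=\frac kj\,\mathfrak a(P,e^{s\cL}P)=\int e^{-ps}\,d\pi(p).
\]
Define $Z(\tau)\in L^2(\pi)$ by $Z(\tau)(p)=\int_0^\infty e^{-ps}a(\tau-s)\,ds$. Its
norm is $O(e^{-\nu\tau})$, and
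\[
a=\langle Z,1\rangle,\qquad Z_\tau=HZ,\qquad\text{where }HZ:=-pZ+\langle Z,1\rangle1 .
\]
The operator $H$ is a self-adjoint rank one perturbation of an operator bounded above
by $-\beta$. Its spectrum above $-\beta$ is therefore empty or one simple eigenvalue
$\lambda$, which satisfies $\int(\lambda+p)^{-1}d\pi=1$.

Choose $\nu\in(0,\beta)$ such that $H$ has no spectrum in $[-\nu,0)$. The growth bound
forces the component of $Z$ in the negative spectral subspace to vanish. So either
$a=0$, or there is an eigenvalue $\lambda\ge0$ and $a=Ae^{\lambda\tau}$. (If there is no
such eigenvalue, we put $\lambda=0$ in the statement.) In the second case, \eqref{P} gives
\[
1\le\int p^{-1}d\pi=k\,\big((-\cL)^{-1}P\big)(0)=b\Psi'(b\gamma).\qedhere
\]
\end{proof}

Set $\phi_n=\partial_tU_n$, $\psi_n=\partial_tW_n$ and $\sigma_n=\ddot X_n$. We regard
them as functions of $(t,z)$ or of $(\tau,y)$, as convenient. Without the index $n$ on
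the unknowns, they satisfy
\begin{equation}\label{lin}
\left\{\begin{array}{l}
\phi_t=\phi_{zz}+\dot X\phi_z+F_u\phi+F_w\psi+\sigma U_z,\qquad\int\phi\rho=0,\\[1mm]
\psi_\tau=\psi_{yy}+(2m\omega_y+b_n\dot X)\psi_y+G_u\phi+G_w\psi+b_n\sigma\omega_y .
\end{array}\right.
\end{equation}
By \eqref{X}, $\sigma_n$ is a uniformly bounded linear functional of the restriction of
$(\phi_n,\psi_n)$ to the support of $\rho$. Define
\[
N_n(\tau)=\|\phi_n\|+\|\psi_n\|,\qquad
M_n(\tau)=\max_{S_n\le s\le\tau}e^{-\nu(\tau-s)}N_n(s).
\]

\begin{lemma}\label{blow}
Let $\tau_n-S_n\to\infty$ and $M_n(\tau_n)>0$. Along a subsequence,
\[
\psi_n(\tau_n+\tau,0)/M_n(\tau_n)\to Ae^{\lambda\tau}
\]
locally uniformly on $\tau\le0$, with $|A|\le1$. If $A=0$, then
$N_n(\tau_n)/M_n(\tau_n)\to0$. If $b\Psi'(b\gamma)<1$, then $A=0$.
\end{lemma}

\begin{proof}
Translate $\tau_n$ to $0$ and divide by $M_n(\tau_n)$. Then $N_n(\tau)\le e^{-\nu\tau}$
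on intervals that exhaust $(-\infty,0]$. By the second equation of \eqref{lin}, the
$\psi_n$ are equicontinuous in $(\tau,y)$, uniformly in $y$, on bounded time intervals.

{\bf Step 1.} We claim that, locally uniformly in $\tau\le0$,
\begin{equation}\label{slave}
\sup_z\big|\phi_n-\psi_n\,(\partial_wQ_w)(z)|_{w=W_n}\big|
+\big|\sigma_n-C'(\Omega(0))\,\psi_n(\tau,0)\big|\to0 .
\end{equation}
Take points $(\tau_n',z_n)$ with $\tau_n'\le0$ bounded, and pass to the limit around them
in the fast variables $(t,z)$. Then $W_n$ and $\psi_n$ tend to constants $\overline w$
and $\overline\psi$, and $\phi_n$ tends to a function $\phi$ that is bounded on $t\le0$.
The coefficients converge by \eqref{inner} and interior estimates.

If $z_n$ is bounded, we may take $z_n=0$. Then $\overline w=\Omega(0)$, $\sigma_n$
converges locally uniformly, and
\[
\phi_t=L_{\overline w}\phi+F_w(Q_{\overline w},\overline w)\overline\psi+\sigma Q_{\overline w}' .
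\]
By \eqref{dQ}, statement (L2) applies to $\phi-\overline\psi\,\partial_wQ_{\overline w}$
and $\sigma-C'(\overline w)\overline\psi$. Both therefore vanish.

If $z_n\to\mp\infty$, then $\phi_t=\phi_{zz}+\gamma\phi_z+F_u\phi+F_w\overline\psi$, with
constant coefficients evaluated at $(u_\pm(\overline w),\overline w)$. Since $F_u<0$ there,
the only bounded solution is $\phi=u_\pm'(\overline w)\overline\psi$. This proves \eqref{slave}.

{\bf Step 2.} By \eqref{outer}, \eqref{slave} and the identity $G_uu_\pm'+G_w=g_\pm'$,
the $\psi_n$ tend locally to a solution of \eqref{linlim}. Lemma \ref{liou} applies to it.
Around points $y_n\to\mp\infty$, the limits solve
$\psi_\tau=\psi_{yy}+b\gamma\psi_y+g_\pm'(w_\pm)\psi$. They vanish because $\nu<\beta$.
So if $A=0$, then $\|\psi_n(0)\|\to0$, and $\|\phi_n(0)\|\to0$ by \eqref{slave}.
\end{proof}

\paragraph{End of the proof of Theorem \ref{thconv}.}
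{\bf Step 1. Integrability.} We show that $N_n$ is integrable on $[S_n,\infty)$ for large
$n$. This is clear if $e^{\nu\tau}N_n(\tau)$ is bounded, so we consider only the other
indices. For these, there are arbitrarily large \emph{record times}, at which $N_n=M_n>0$.
Let $q_n(\tau)=|\psi_n(\tau,0)|/M_n(\tau)$.

There is $q>0$ such that, for large $n$, $q_n\ge q$ at every record time in
$[S_n+n,\infty)$. Otherwise Lemma \ref{blow} would give $A=0$ along a sequence of record
times. Then $N_n/M_n\to0$ at these times, which is absurd.

We claim that, for large $n$, $q_n\ge q/2$ at all times after such a record time. Fix $T$
with $qe^{\nu T}>1$. Suppose that $q_n(\tau_n')<q/2$ at such times $\tau_n'$ for infinitely
many $n$. Let $s_n$ be the last record time before $\tau_n'$, and set
$\tau_n=\min(\tau_n',s_n+T)$. Then $M_n(\tau_n)=e^{-\nu(\tau_n-s_n)}M_n(s_n)$. We may assume
$\tau_n-s_n\to\ell\in[0,T]$. Lemma \ref{blow} and $\lambda\ge0$ give
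\[
|A|\ge|A|e^{-\lambda\ell}=\lim\frac{|\psi_n(s_n,0)|}{M_n(\tau_n)}\ge qe^{\nu\ell}.
\]
If $\ell=T$, this contradicts $|A|\le1$. If $\ell<T$, then $\tau_n=\tau_n'$ for large $n$, and
it contradicts $|A|=\lim q_n(\tau_n')\le q/2$. The claim follows.

Hence $0<N_n(\tau)\le\frac2q|\psi_n(\tau,0)|$ for all large $\tau$. In particular
$\psi_n(\cdot,0)$ has a constant sign. It is the time derivative of the bounded function
$W_n(\cdot,0)$, so it is integrable. Therefore $N_n$ is integrable.

It follows that $(U_n,W_n)(t,\cdot)$ converges uniformly as $t\to\infty$, and $\dot X_n$
converges by \eqref{X}. By parabolic estimates the limit is the profile of a traveling wave.

{\bf Step 2. End states.} Let $\delta_n$ be the upper limit, as $z\to-\infty$, of the distance
from this profile to $(u_+(w_+),w_+)$. By \eqref{inner} and \eqref{outer}, $\delta_n\to0$.
Suppose $\delta_n>0$ for infinitely many $n$. Translating the $n$-th profile and passing to the
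limit, we get a wave profile whose distance to this equilibrium has supremum $\delta_n$.

Subtract the equilibrium and divide by $\delta_n$. The result has norm one. It is a stationary
solution of a system of the form \eqref{lin} with $\sigma=0$ and no integral constraint, whose
coefficients tend uniformly to their values at the equilibrium. The cases $z_n\to-\infty$ and
$y_n\to-\infty$ in the proof of Lemma \ref{blow} show that it tends to $0$ uniformly, a
contradiction. The limit at $+\infty$ is treated in the same way. So the wave is a traveling front.

{\bf Step 3. Proof of (iii).} If $b\Psi'(b\gamma)<1$, then $A=0$ always. For large $n$ there is
thus no record time in $[S_n+n,\infty)$, and $N_n=O(e^{-\nu\tau})$. Hence the profile and
$\dot X_n$ converge exponentially.

Finally, take two fronts obtained with the same $\gamma$. Their difference is a stationary
solution of a system of the form \eqref{lin}, where $\sigma$ is the difference of the speeds.
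The coefficients are averages between the two fronts, so they have the same limits as before.
If the difference were nonzero for infinitely many $n$, the proof of Lemma \ref{blow} would give
$1=N_n/M_n\to0$. \qed

\subsection{Proof of Theorem \ref{thcontrol}}

We argue again along sequences, with $b_n\to b\le1/\delta$. If $r_n\to0$, Theorem \ref{thconv}
applies with $\omega_0\equiv w_-=0$. The remaining case is
\[
h>h^\flat,\qquad r_n\to r_*>0,\qquad d_n\to\infty .
\]
Then $\eps_n\to0$ and $b=0$. Estimate \eqref{slow} still holds, but it no longer makes $w_n$ slow
in time. Steps 1 to 3 supply the needed changes.

\paragraph{Step 1. The system away from the interface.}
Fix $\mu'\in(\mu,1)$ with $f(\mu')>\overline v$. For any $v(t)\in[1,\overline v]$, the equation
$\dot u=\Theta(u)(f(u)-v)$ leaves $[\mu',1]$ invariant. It is exponentially contracting there, as
one sees in the variable $\int du/\Theta$, since $f'<0$. It is also contracting near $u=0$.

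Let $\cH$ be one of the sets $(-\infty,0)$, $\R$ or $\emptyset$. Consider solutions of
\begin{equation}\label{out}
r_*u_\tau=\Theta(u)(f(u)-v),\qquad v_\tau=v_{yy}+v\,(1-v+\alpha\Theta(u))
\end{equation}
with $1\le v\le\overline v$, $|v_y|\le K$, $u\in[\mu',1]$ on $\cH$ and $u=0$ elsewhere. There is a
steady state $(\mathsf u,V)$, with $V=e^{\Omega_0}$, $v^*$ or $1$ respectively, and
$\mathsf u=\overline u(V)$ on $\cH$. We use a weighted form of the classical predator-prey Lyapunov
function (Hsu 1978). With $\chi=\ln(v/V)$, set
\[
\cE=V^2(e^\chi-1-\chi)+\mathbf 1_\cH\,r_*\alpha V\int_{\mathsf u}^u
\Big(1-\frac{\Theta(\mathsf u)}{\Theta(s)}\Big)ds .
\]
Since $\chi_\tau=V^{-2}(V^2\chi_y)_y+\chi_y^2-(v-V)+\alpha(\Theta(u)-\Theta(\mathsf u))$, we find
\[
\cE_\tau=\big(V^2(e^\chi-1)\chi_y\big)_y-V^2\chi_y^2-V(v-V)^2
+\mathbf 1_\cH\,\alpha V\big(\Theta(u)-\Theta(\mathsf u)\big)\big(f(u)-f(\mathsf u)\big).
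\]
The sum of the last two terms is at most $-\cE/K$. Multiply by $e^{-\kappa|y-y_0|}$ and integrate.
For small $\kappa>0$ the flux term is absorbed by the negative terms. Hence
$\int\cE e^{-\kappa|y-y_0|}dy$ decays exponentially, uniformly in $y_0$ and in the solution.

With the gradient bound, $v\to V$ uniformly and exponentially. By the contraction, so does
$u\to\mathsf u$. In particular, a solution of \eqref{out} defined for all $\tau\le0$ is the steady state.

\paragraph{Step 2. Lemmas \ref{interface} and \ref{settle} remain true.}
Consider first a bounded time interval starting at $0$. Around points $x_n\to\mp\infty$, the function
$v_n$ tends to a function of time alone, and $u_n$ tends to the solution of the ordinary differential
equation starting from $1$ or $0$. Hence, in the variables $(r_nt,\eps_nx)$, the limits solve
\eqref{out}. They converge as in Step 1.

For bounded $x$, $u_n$ tends to the solution of
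$\widetilde u_t=\widetilde u_{xx}+F(\widetilde u,\widetilde w(t))$ with datum $u_0$, where
$\widetilde w(t)\to\overline w:=\Omega_0(0)$ exponentially. Moreover
$\widetilde u(t,\mp\infty)\to u_\pm(\overline w)$. We use the barriers of Fife and McLeod (1977),
\[
Q_{\overline w}\big(x-C(\overline w)t\mp\xi(t)\big)\pm q_0e^{-\nu'(t-t_0)},\qquad
\dot\xi=Kq_0e^{-\nu'(t-t_0)} .
\]
For small $q_0,\nu'$ and large $K$, they are a supersolution and a subsolution of the frozen equation,
with margin $\nu'q_0e^{-\nu'(t-t_0)}$. If $\nu'$ is below the decay rate of $\widetilde w-\overline w$ and
$t_0$ is large, this margin absorbs $F(\cdot,\widetilde w(t))-F(\cdot,\overline w)$. For large $\xi(t_0)$
the barriers thus enclose $\widetilde u$.

Every limit of $\widetilde u$ in the moving frame, as $t\to\infty$, is then a solution of the frozen
equation on $\R^2$ that lies between two translates of the wave. Such a solution is itself a translate
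(Berestycki and Hamel 2007, Theorem 3.1). So the distance from $\widetilde u(t)$ to the translates of
$Q_{\overline w}$ tends to $0$. This gives Step 1 of Lemma \ref{interface}. Its Step 2 is unchanged.

In its Step 3, take $I\supset[0,\ln\overline v]$, so that $w_n\in I$ automatically. Take $\eta$ so small that
$\overline u(\overline v)-2\eta\ge\mu'$ and that $[0,2\eta]$ lies in the contracting neighborhood of $0$. Let
$t_n\le T_n$ with $t_n\to\infty$, and recall that $b_n\dot X_n\to0$.

At any $y\ne0$, the limit of $u_n$ in the fast variables solves $u_t=u_{xx}+F(u,w(t))$ for all $t\le0$. It
takes values in $[\mu',1]$ or in $[0,2\eta]$. Comparison with the contracting ordinary differential
equation shows that it does not depend on $x$, is determined by $w$, and vanishes in the second case. The
limits in the slow variables therefore solve \eqref{out} for all $\tau\le0$, and are steady.

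Thus $w_n$ again tends locally to constants in the fast variables, and the proof of Lemma \ref{interface}
ends as before. We have also obtained \eqref{outer}, with $S_n=1$ and $\gamma=\Psi(0)$.

\paragraph{Step 3. Lemma \ref{blow} remains true, with $A=0$.}
Normalize as in its proof, with $\nu>0$ small. In particular we take $\nu r_*$ below $\nu_0$ and below
$\min|F_u(u_\pm(w),w)|$. At any $y\ne0$, the limit of $\phi_n$ in the fast variables solves an equation whose
coefficients and source do not depend on $z$. The growth bound determines it uniquely, so it does not depend
on $z$ either. It vanishes outside $\cH$, where $F_w=0$. Hence the limits in the slow variables solve
\[
\psi_\tau=V^{-2}(V^2\psi_y)_y-V\psi+\mathbf 1_\cH\,\alpha\Theta'\phi,\qquad
r_*\phi_\tau=\Theta\,(f'\phi-V\psi)\quad\text{on }\cH,
\]
where $\Theta,\Theta',f'$ are evaluated at $\mathsf u(y)$. For
$\cE_1=V^2\psi^2+\mathbf 1_\cH\,r_*\alpha V\frac{\Theta'}{\Theta}\phi^2$ we get
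\[
\tfrac12\partial_\tau\cE_1=(V^2\psi\psi_y)_y-V^2\psi_y^2-V^3\psi^2+\mathbf 1_\cH\,\alpha V\Theta'f'\phi^2 .
\]
As in Step 1, the weighted integrals of $\cE_1$ decay at a fixed exponential rate. If $2\nu$ is below this
rate, they vanish. Thus $\psi_n\to0$, uniformly in $y$ and locally uniformly in $\tau$. Then $\phi_n\to0$
uniformly: near the interface by (L2), and away from it because $F_u<0$.

The end of section \ref{secprof} now gives exponential convergence to a traveling front, whose speed tends
to $\Psi(0)$.

\paragraph{Step 4. Direction.}
In all cases the limit speed satisfies $\gamma=\Psi(b\gamma)$, and $\gamma>c'$ whenever $\Psi(bc')>c'$. If
$\Psi(0)>0$, take $c'=0$.

Let $\Psi(0)<0$. Then $\Lambda<\infty$, since $\Psi$ is bounded. If $b\Lambda>1$, there is $s>0$ with
$\Psi(s)>s/b$, and $c'=s/b$ gives $\gamma>0$. If $b\Lambda<1$, then $\Psi(bc)<c$ for all $c\ge0$, so
$\gamma<0$. \qed

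\subsection{Proof of Properties \ref{proph}}

(i) Since $v\,\Theta(\overline u(v))=\overline u(v)(1-\overline u(v))$, the function $V=e^{\Omega_0}$ solves
\[
V''+V(1-V)+\alpha\,\overline u(V)(1-\overline u(V))\mathbf 1_{y<0}=0 .
\]
Let $v_I=V(0)$. Multiplying by $V'$ and integrating over each half-line gives
\[
\int_1^{v_I}v(v-1)\,dv=\tfrac12V'(0)^2
=\int_{v_I}^{v^*}\big(v(1-v)+\alpha\overline u(1-\overline u)\big)dv .
\]
This is \eqref{area}, whose left side is decreasing in $v_I$. We have $\Psi(0)=C(\ln v_I)$, and the speed of
a scalar front has the sign of the integral of its reaction term. Finally, $\Lambda>0$ if and only if
$\Psi(+\infty)=C(0)>0$, which means $h>h^-$.

(ii) The inequality $f(\frac12)\ge1+\alpha\Theta(\frac12)$ is equivalent to $h\ge h^\circ$. As
$0<\mu<\frac12$ in this range, it implies $h>h^{**}$ and $u^*\ge\frac12$.

Let $h^\circ\le h'<h''$. For $1\le v\le v^*(h')$ we have
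$\frac12\le\overline u_{h'}(v)<\overline u_{h''}(v)$. Hence $g_+=1-v+\alpha\overline u(1-\overline u)/v$ is
smaller for $h''$ than for $h'$, while $g_-$ is unchanged. By Lemma \ref{comp},
$\Omega_s^{h''}\le\Omega_s^{h'}$. Moreover $C(w)$ is strictly increasing in $h$, because $\partial_hF>0$.
So $\Psi(s)$ is strictly increasing in $h$.

The quantity $\max_{c\ge0}(\Psi(bc)-c)$ is therefore strictly increasing in $h$. It is positive for $h>h^+$,
where $\Psi(0)\ge C(\ln\overline v)>0$. Let $h_{crit}$ be the infimum of the $h\ge h^\circ$ for which it is
positive. The quantity is nondecreasing in $b$ and tends to $C(0)$ as $b\to\infty$. The remaining
assertions follow. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Alfaro M., Hilhorst D., Matano H. (2008). The singular limit of the Allen--Cahn equation and the
FitzHugh--Nagumo system. \emph{J. Differential Equations} 245, 505--565.

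Berestycki H., Hamel F. (2007). Generalized travelling waves for reaction-diffusion equations.
\emph{Contemp. Math.} 446, 101--123.

Chen C.-N., Choi Y.S. (2018). Front propagation in both directions and coexistence of traveling fronts
and pulses. arXiv:1807.01832.

Chen X. (1992). Generation and propagation of interfaces in reaction-diffusion systems.
\emph{Trans. Amer. Math. Soc.} 334, 877--913.

Chen Y.-Y., Ninomiya H., Wu C.-H. (2021). Global dynamics on one-dimensional excitable media.
\emph{SIAM J. Math. Anal.} 53.

Chirilus-Bruckner M., van Heijster P., Rademacher J.D.M. (2024). Chaotic motion and singularity structures
of front solutions in multi-component FitzHugh--Nagumo-type systems. arXiv:2406.04458.

Ei S.-I., Ikeda H., Kawana T. (2008). Dynamics of front solutions in a specific reaction-diffusion system
in one dimension. \emph{Japan J. Indust. Appl. Math.} 25, 117--147.

Fagan W.F., Lewis M.A., Neubert M.G., van den Driessche P. (2002). Invasion theory and biological control.
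\emph{Ecol. Lett.} 5, 148--157.

Fife P.C., McLeod J.B. (1977). The approach of solutions of nonlinear diffusion equations to travelling
front solutions. \emph{Arch. Rational Mech. Anal.} 65, 335--361.

Gardner R. (1984). Existence of travelling wave solutions of predator-prey systems via the connection
index. \emph{SIAM J. Appl. Math.} 44, 56--79.

Gardner R., Jones C.K.R.T. (1991). Stability of travelling wave solutions of diffusive predator-prey
systems. \emph{Trans. Amer. Math. Soc.} 327, 465--524.

Henry D. (1981). \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840,
Springer.

Hilhorst D., Nishiura Y., Mimura M. (1991). A free boundary problem arising in some reacting-diffusing
system. \emph{Proc. Roy. Soc. Edinburgh A} 118, 355--378.

Hsu S.-B. (1978). On global stability of a predator-prey system. \emph{Math. Biosci.} 39, 1--10.

Ikeda H., Mimura M., Nishiura Y. (1989). Global bifurcation phenomena of travelling wave solutions for some
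bistable reaction-diffusion systems. \emph{Nonlinear Anal.} 13, 507--526.

Madec S., Casas J., Barles G., Suppo C. (2017). Bistability induced by generalist natural enemies can
reverse pest invasions. \emph{J. Math. Biol.} 75, 543--575. arXiv:1509.02102.

Magal C., Cosner C., Ruan S., Casas J. (2008). Control of invasive hosts by generalist parasitoids.
\emph{Math. Med. Biol.} 25, 1--20.

Nishiura Y., Mimura M. (1989). Layer oscillations in reaction-diffusion systems.
\emph{SIAM J. Appl. Math.} 49, 481--514.

Nishiura Y., Mimura M., Ikeda H., Fujii H. (1990). Singular limit analysis of stability of traveling wave
solutions in bistable reaction-diffusion systems. \emph{SIAM J. Math. Anal.} 21, 85--122.

Owen M.R., Lewis M.A. (2001). How predation can slow, stop or reverse a prey invasion.
\emph{Bull. Math. Biol.} 63, 655--684.
\par}

\end{document}
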